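# Best constant in the upper bound for the fundamental solution of the degenerate Fokker–Planck equation with measurable diffusion

Claude

*Autonomous unpublished manuscript*

___

*ABSTRACT*

An explicit Gaussian upper bound is obtained for the fundamental solution of the degenerate Fokker–Planck equation in $d$ dimensions, with a measurable diffusion matrix lying between $\lambda$ and $\Lambda$. For $\Lambda=\lambda$ it becomes the exact Kolmogorov formula. In general it gives $G\le\big(\tfrac{3\sqrt3\,e}{8\pi}\,\Lambda^{1/2}\lambda^{-3/2}t^{-2}\big)^d$. Explicit examples show that the powers of $\lambda$ and $\Lambda$ are optimal in every dimension, and that the number $\tfrac{3\sqrt3\,e}{8\pi}$ cannot be decreased.

___

We study the Fokker–Planck equation without damping force, also called the Kolmogorov equation. The diffusion coefficient may vary arbitrarily between two bounds:

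$$\frac{\partial n}{\partial t}+v\cdot\nabla_x n=\nabla_v\cdot(A\nabla_v n),\qquad \lambda\,\mathrm{Id}\le A\le\Lambda\,\mathrm{Id},\tag{1}$$

where

$n=n(t,x,v)$ is the density;

$x,v\in\mathbb R^d$ are position and velocity, $d\ge1$, and $z=(x,v)$;

$A=A(t,x,v)$ is a measurable real symmetric matrix;

$0<\lambda\le\Lambda<\infty$ are constants, and $h=\Lambda/\lambda$.

Let $G(t,z;z_0)$ be the fundamental solution with pole $z_0=(x_0,v_0)$ at time $0$. For $A=k\,\mathrm{Id}$ it is

$$G=\Big(\frac{\sqrt3}{2\pi k t^2}\Big)^d e^{-E/k},\qquad E=\frac{3|\hat x|^2}{t^3}-\frac{3\,\hat x\cdot\hat v}{t^2}+\frac{|\hat v|^2}{t},\tag{2}$$

where $\hat x=x-x_0-tv_0$ and $\hat v=v-v_0$. This formula goes back to Kolmogorov [2]. Tanski [1] derived it for $d=3$ by the Fourier transform; the prefactor printed there must be divided by $(2\pi)^6$.

For measurable $A$, the bound $G\le C_0t^{-2d}e^{-C_1E}$ is known with unspecified constants [3], [4]. The local estimates of [5] track the ellipticity and give $C_0\le C(d)\lambda^{-d}h^{4d+2}$. For the ordinary parabolic equation the optimal bound is $(4\pi\lambda t)^{-d/2}$, whatever the value of $\Lambda$ (see [6]). Our aim is the corresponding result for (1). We derive it as (27)–(29), and then check its sharpness in (33) and (36).

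We use the following facts from [4].

1. For $n_0\in L^2$, equation (1) has a unique weak solution in $L^2_{t,x}H^1_v$ on each finite time interval. It is continuous in time with values in $L^2$ and satisfies the energy identity.
2. This solution is $\int G(t,z;z_0)n_0(z_0)\,dz_0$. For each $t>0$ the kernel $G$ is nonnegative and bounded. The transposed kernel solves the backward equation.

Suppose that $A_j\to A$ almost everywhere, with the same bounds $\lambda,\Lambda$. By the energy identity the solutions $n_j$ have weak limit points, and these solve (1). By uniqueness, $n_j(t)\to n(t)$ weakly in $L^2$ for every $t$. So we may work with a mollified matrix $A$, which has bounded derivatives of all orders, and pass to the limit at the end.

Measure $t,v,x$ in the units $T$, $\sqrt{\lambda T}$, $\sqrt{\lambda T^3}$. This divides $A$ and $E$ by $\lambda$ and multiplies $G$ by $(\lambda T^2)^d$. We therefore take $\lambda=1$, $\Lambda=h$, and estimate $G$ at time $1$.

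Put $W=(1+|z|^2)^{-d-2}$. Let $\mathcal W$ be the class of products $WF$, where $F$ and each of its derivatives are bounded and $\inf F>0$. The substitution $n=WF$ adds to (1) only lower order terms, whose coefficients are bounded together with their derivatives. Differentiating the Feynman–Kac formula (see [7]) shows that data in $\mathcal W$ give solutions in $\mathcal W$, with bounds uniform in $0\le t\le1$. The same holds for the backward equation. This justifies the integrations by parts below.

We begin by relating $G$ to an action. This is a variable coefficient version of the fluid dynamic formula for Schrödinger bridges [8], [9]. Call a pair $(m,u)$ a *flow* if $m(t,\cdot)$ is a positive probability density and

$$\partial_t m+v\cdot\nabla_x m+\nabla_v\cdot(mu)=0.\tag{3}$$

We use only the flow (7) and two explicit locally Lipschitz flows with Gaussian tails. Write

$$\langle\theta\rangle=\int\theta\,m\,dz,\qquad w=\nabla_v\log m,\qquad H(t)=\langle\log m\rangle .$$

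Equation (3) gives $H'=\langle u\cdot w\rangle$. Define

$$S=\int_0^1\langle A^{-1}u\cdot u+Aw\cdot w\rangle\,dt,\qquad B=\frac{H(0)+H(1)}2-\frac S4 .\tag{4}$$

Let $f$ solve (1) with $f_0\in\mathcal W$, and put $\alpha=\nabla_v\log f$. Then $(\partial_t+v\cdot\nabla_x)\log f=\nabla_v\cdot(A\alpha)+A\alpha\cdot\alpha$. Hence for every flow

$$\frac d{dt}\langle\log f\rangle=\langle A\alpha\cdot\alpha+(u-Aw)\cdot\alpha\rangle\ge-\frac14\langle A^{-1}(u-Aw)\cdot(u-Aw)\rangle,\tag{5}$$

with equality if $u=Aw-2A\alpha$. Integration in time gives

$$\langle\log f\rangle_{t=1}-\langle\log f\rangle_{t=0}\ge B-H(0).\tag{6}$$

Now let $f_0,g_1\in\mathcal W$ be probability densities. Let $g$ solve $-\partial_tg-v\cdot\nabla_xg=\nabla_v\cdot(A\nabla_vg)$ with $g(1)=g_1$. The number

$$P=\int fg\,dz=\iint g_1(z)\,G(1,z;z_0)\,f_0(z_0)\,dz\,dz_0$$

does not depend on time. The pair

$$m=\frac{fg}{P},\qquad u=A\nabla_v\log\frac gf\tag{7}$$

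is a smooth flow with bounded $u$ and $w$, and it gives equality in (6). We have $\log f=\log m+\log P-\log g$. Gibbs' inequality gives $\langle\log f\rangle_{t=0}\le H(0)$ and $\langle\log g\rangle_{t=1}\le H(1)$. Therefore

$$\log P\le B.\tag{8}$$

So we must bound the action $S$ of the flow (7) from below.

To do so we measure the spread of this flow by entropies. Let $\rho=\int m\,dv$. Let $\bar v(x)$ and $\Sigma(x)$ be the mean and covariance of the conditional density $m/\rho$. Define positive numbers $r=r(t)$, $s_x=s_x(t)$ and $s=s(t)$ by

$$\int\rho\log\rho\,dx=-\frac d2\log(2\pi e r^2),\qquad \int\frac m\rho\log\frac m\rho\,dv=-\frac d2\log(2\pi e s_x^2),\qquad \log s=\int\rho\log s_x\,dx .$$

Then

$$H=-d\log(2\pi e\,rs),\qquad \det\Sigma(x)\ge s_x^{2d},\qquad \langle|w|^2\rangle\ge\frac d{s^2}.\tag{9}$$

The second relation says that Gaussians maximize entropy at given covariance. The third is Stam's inequality [10] at fixed $x$, followed by Jensen's inequality.

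Next we show that a narrow distribution in $x$ can be maintained only by a large acceleration $u$. The idea of differentiating twice a transport distance of $\rho$ is due to Lu [11] and Li and Lu [12], who treat Langevin dynamics with constant diffusion. Testing a pressure tensor against the Hessian of a transport potential also appears in Serre's work [13]. We prove the form that we need, taking the standard theorems on optimal transport from [14].

Let $\nu$ be the standard Gaussian density on $\mathbb R^d$ conditioned on the ball of radius $R$. It is centered and has second moment at most $d$. Also $\int\nu\log\nu=-\frac d2\log(2\pi e\vartheta^2)$, where $\vartheta\to1$ as $R\to\infty$.

By Brenier's theorem there is a unique convex $\psi=\psi_t$ with $\psi(0)=0$ such that $\nabla\psi$ carries $\rho$ to $\nu$. It is $R$-Lipschitz. By uniqueness and the Arzelà–Ascoli theorem it depends continuously on $t$, locally uniformly in $x$. With $\psi^*$ the Legendre transform, put

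$$\Phi(t)=\int x\cdot\nabla\psi\,\rho\,dx=\int\psi\rho+\int\psi^*\nu .\tag{10}$$

This is the largest mean value of $x\cdot\eta$ over couplings of $\rho(x)$ and $\nu(\eta)$. It is nonnegative and Lipschitz in $t$. We claim that, in the sense of distributions,

$$\Phi''\ge\langle u\cdot\nabla\psi\rangle+d\,\vartheta\,\frac{s^2}r .\tag{11}$$

To prove (11), fix $t$ and write $\psi_\pm=\psi_{t\pm\tau}$. For all $x$ and $\eta$,

$$\psi_+(x+\tau\bar v)+\psi_-(x-\tau\bar v)+\psi_+^*(\eta)+\psi_-^*(\eta)\ge2x\cdot\eta .$$

Integrate this over the optimal coupling at time $t$ and use (10). We obtain

$$\Phi(t+\tau)+\Phi(t-\tau)-2\Phi(t)\ge J_++J_-+Q_++Q_-,\tag{12}$$

where

$$J_\pm=\langle\psi_\pm(x)\rangle_{t\pm\tau}-\langle\psi_\pm(x\pm\tau v)\rangle_t,\qquad Q_\pm=\langle\psi_\pm(x\pm\tau v)-\psi_\pm(x\pm\tau\bar v)\rangle_t .$$

By (3),

$$J_\pm=\int_0^\tau(\tau-\sigma)\,\big\langle u\cdot\nabla\psi_\pm\big(x\pm(\tau-\sigma)v\big)\big\rangle_{t\pm\sigma}\,d\sigma .$$

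So $J_\pm=O(\tau^2)$ uniformly in $t$. Gradients of converging convex functions converge, along any sequence of points tending to a point of differentiability of the limit. Dominated convergence therefore gives $J_\pm/\tau^2\to\frac12\langle u\cdot\nabla\psi\rangle$.

By Jensen's inequality, $Q_\pm\ge0$. For a finer bound put $\tilde v=v-\bar v$ and take a smooth compactly supported cutoff $0\le\theta(x,v)\le1$. Let $N_{\tau,\sigma}$ be the matrix valued density of the image of $\theta m\,\tilde v\otimes\tilde v\,dz$ under the map $z\mapsto x\pm\tau\bar v\pm\sigma\tilde v$. For small $\tau$ and $0\le\sigma\le\tau$ these densities are smooth and supported in a fixed ball. As $\tau\to0$ they converge in $C^2$ to $N_0=\int\theta m\,\tilde v\otimes\tilde v\,dv$.

Expand $Q_\pm$ by Taylor's formula, first for a mollification of $\psi_\pm$. The linear term has mean zero. The remainder is nonnegative, so we may insert $\theta$ in it. This gives

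$$Q_\pm\ge\int_0^\tau(\tau-\sigma)\int\psi_\pm\sum_{i,j}\partial_i\partial_jN^{ij}_{\tau,\sigma}\,dx\,d\sigma .$$

Hence $\liminf Q_\pm/\tau^2$ is at least half the integral of $N_0$ against the distributional Hessian of $\psi$. This Hessian is a nonnegative matrix measure. Keep only its absolutely continuous part $D^2\psi$ and let $\theta\uparrow1$:

$$\liminf_{\tau\to0}\frac{Q_++Q_-}{\tau^2}\ge\int\operatorname{tr}(\Sigma\,D^2\psi)\,\rho\,dx .\tag{13}$$

McCann's theorem gives $\rho=\nu(\nabla\psi)\det D^2\psi$ almost everywhere. Thus $\int\rho\log\det D^2\psi=d\log(\vartheta/r)$. By the arithmetic–geometric mean inequality, Jensen's inequality and (9), the right side of (13) is at least

$$d\exp\Big(\frac1d\int\rho\,\log(\det\Sigma\,\det D^2\psi)\,dx\Big)\ge d\,\vartheta\,\frac{s^2}{r}.$$

The left side of (12) is bounded below by $-C\tau^2$, so Fatou's lemma proves (11).

We also need two bounds for $\Phi$ itself. Let $D(t)^2=\langle|x-\langle x\rangle|^2\rangle$, and let $\kappa_R$ be the quadratic Wasserstein distance between $\nu$ and the standard Gaussian. Then $\kappa_R\to0$ and

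$$d\,r-\kappa_RD\le\Phi\le\sqrt d\,D .\tag{14}$$

The upper bound is the Cauchy–Schwarz inequality. For the lower bound, first take the standard Gaussian in place of $\nu$. Talagrand's inequality then reads $\Phi\ge d+d\log r$. Both $\Phi$ and $r$ are homogeneous of degree one under dilation of $\rho$, so $\Phi\ge d\,r$. Returning to $\nu$ changes $\Phi$ by at most $\kappa_RD$.

Now we eliminate the matrix $A$ from the action. Let $|\chi|<1$, $b=1-\chi^2$ and $\Xi\in\mathbb R^d$. Applying $A^{-1}u\cdot u\ge2u\cdot p-Ap\cdot p$ with $p=\chi w+\Xi$, we get

$$A^{-1}u\cdot u+Aw\cdot w\ge2\chi\,u\cdot w+2u\cdot\Xi+\big(b\,Aw\cdot w-2\chi Aw\cdot\Xi-A\Xi\cdot\Xi\big).$$

Write $A=\mathrm{Id}+A_1$, where $0\le A_1\le(h-1)\mathrm{Id}$. Completing the square in $w$ shows that the contribution of $A_1$ to the bracket is at least $-A_1\Xi\cdot\Xi/b$. Thus

$$A^{-1}u\cdot u+Aw\cdot w\ge2\chi\,u\cdot w+2u\cdot\Xi+b|w|^2-2\chi\,w\cdot\Xi-\Big(1+\frac{h-1}b\Big)|\Xi|^2 .\tag{15}$$

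We apply (15) with $\chi=\chi(t)$ and $\Xi=a(t)-\phi(t)\nabla\psi_t(x)$. Here:

- $\chi$ is absolutely continuous, increases from $-1$ to $1$, and has $\int_0^1dt/b<\infty$. It plays the role of the time dependent exponent in Davies' method [15].
- $\phi$ is concave and Lipschitz, with $\phi(0)=\phi(1)=0$.
- $a$ is an affine vector function.

Since $\Xi$ does not depend on $v$, we have $\langle w\cdot\Xi\rangle=0$. Also $\langle|\Xi|^2\rangle\le|a|^2+d\phi^2$. Integration by parts gives

$$\int_0^1\chi H'\,dt=H(0)+H(1)-\int_0^1\chi'H\,dt,\qquad \int_0^1\phi\,\Phi''=\phi'(0)\Phi(0)-\phi'(1)\Phi(1)+\int_0^1\Phi\,\phi'' .$$

Insert these relations, together with (9), (11) and (14), into (8). Discard the singular part of $\phi''$, which has a favorable sign, and let $R\to\infty$. We obtain

$$4\log P\le\int_0^1\Big[d\,\mathcal L+\Big(1+\frac{h-1}b\Big)|a|^2-2a\cdot\langle u\rangle\Big]dt+2\sqrt d\,\big(|\phi'(0)|D(0)+|\phi'(1)|D(1)\big),\tag{16}$$

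where

$$\mathcal L=-2\chi'\log(2\pi e\,rs)-\frac b{s^2}-2\phi\frac{s^2}r-2|\phi''|\,r+\Big(1+\frac{h-1}b\Big)\phi^2 .\tag{17}$$

The unknown flow enters $\mathcal L$ only through the two numbers $r$ and $s$.

It remains to choose the weights. Put $\omega=t(1-t)$, fix $0<\varepsilon\le1$, and take

$$\chi=(1-\varepsilon)(2t-1)+\varepsilon\chi_1,\qquad\chi_1=\frac2\pi\arcsin(2t-1).$$

Then $\chi'=2(1-\varepsilon)+2\varepsilon q$, where $q=1/(\pi\sqrt\omega)$. We have $|\chi_1|\le|2t-1|$ and $1-|\chi_1|\ge\frac4\pi\sqrt\omega$. By concavity of $1-\chi^2$,

$$b\ge4\omega,\qquad b\ge\frac{4\varepsilon}\pi\sqrt\omega .\tag{18}$$

The function $y(y+4)(y+6)/(y+2)$ increases for $y>0$. So there is a unique $y\in(0,2]$ with

$$(3h-1)\,y(y+4)(y+6)=48(y+2).\tag{19}$$

Define $c>0$ by $4c^2=y(y+4)(y+6)$. For $0<\delta<\frac12$, let $\phi=c\sqrt\omega$ on $[\delta,1-\delta]$, and extend it linearly to zero at $0$ and $1$. Note that $(\sqrt\omega)''=-\frac14\omega^{-3/2}$. Introduce

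$$X=\frac{2c\sqrt\omega\,s^2}r,\qquad Y=\frac{c\,r}{2\omega^{3/2}},\qquad Z=\frac{4\omega}{s^2}.$$

On $(\delta,1-\delta)$, relations (17) and (18) give

$$\mathcal L\le-4(1-\varepsilon+\varepsilon q)\log(2\pi e\,rs)-X-Y-Z+c^2\Big(\omega+\frac{h-1}4\Big).\tag{20}$$

The three quantities satisfy

$$XYZ=4c^2,\qquad X^4Z^6=\Big(\frac{16c\,\omega^2}{rs}\Big)^4 .$$

For $\kappa>0$ we have $\kappa\log X-X\le\ell(\kappa)$, where $\ell(\kappa)=\kappa\log\kappa-\kappa$. Apply this to $X,Y,Z$ with $\kappa=y+4,\ y,\ y+6$ respectively:

$$-4\log(rs)-X-Y-Z\le4\log(y+4)+6\log(y+6)-10-3y-4\log(16c\,\omega^2).\tag{21}$$

Apply it also to $X,Z$ with $\kappa=4q,\ 6q$:

$$-4q\log(rs)-X-Z\le\ell(4q)+\ell(6q)-4q\log(16c\,\omega^2).\tag{22}$$

We bound (20) by $1-\varepsilon$ times (21) plus $\varepsilon$ times (22). This removes $r$ and $s$.

On the two end intervals, $c\,\omega\le\phi\le c\sqrt\omega$. There we use (22) with $\chi'/2$ in place of $q$ and $c\sqrt\omega$ in place of $c$. It bounds $\mathcal L$ by a fixed integrable function of $t$. So the end intervals contribute at most a quantity $o_\delta(1)$ that tends to zero with $\delta$ and does not depend on the flow.

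The integrals over $(0,1)$ that we need are

$$\int\log\omega=-2,\qquad\int q=1,\qquad\int q\log\omega=-4\log2,\qquad\int q\log q=\log\frac4\pi,$$

$$c^2\int\Big(\omega+\frac{h-1}4\Big)=c^2\,\frac{3h-1}{12}=y+2 .$$

The last equality is (19). We arrive at

$$\int_0^1\mathcal L\,dt\le4\log K(h)+\varepsilon\Delta+o_\delta(1),\tag{23}$$

where

$$K(h)=\frac{(y+6)\sqrt{y+4}}{16\pi\sqrt y}\;e^{1-y/2},\tag{24}$$

$$\Delta=3y-4\log\Big(1+\frac y4\Big)-6\log\Big(1+\frac y6\Big)+10\log\frac4\pi+32\log2-16 .$$

The quantity $\Delta$ increases with $y$ and is less than $11.3$ at $y=2$. So $\Delta<12$.

We now let the data tend to delta functions. Let $(z_1,z_0)$ be a Lebesgue point of $G(1,\cdot\,;\cdot)$ at which $G>0$. Take $f_0$ and $g_1$ proportional to $W(j(z-z_0))$ and $W(j(z-z_1))$, and let $j\to\infty$. Then $P\to G(1,z_1;z_0)$.

We have $m(0)\le\|G\|_\infty f_0/P$ and $m(1)\le\|G\|_\infty g_1/P$. Hence the second moments of $m(0)$ about $z_0$ and of $m(1)$ about $z_1$ tend to zero. In particular, the last term of (16) disappears for fixed $\delta$.

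Let $\gamma(t)$ be the cubic polynomial for which $(\gamma,\gamma')$ equals $z_0$ at $t=0$ and $z_1$ at $t=1$. Then $\int_0^1|\gamma''|^2dt=4E$. Choose $a=\gamma''/\mu$, where $\mu=1+4(h-1)/\varepsilon$. Since $\langle x\rangle'=\langle v\rangle$ and $\langle v\rangle'=\langle u\rangle$,

$$\int_0^1a\cdot\langle u\rangle\,dt=\big[a\cdot\langle v\rangle-a'\cdot\langle x\rangle\big]_0^1\longrightarrow\int_0^1a\cdot\gamma''\,dt=\frac{4E}\mu .\tag{25}$$

Writing $a=a_0+(2t-1)a_1$, one checks that $\int|a|^2\omega^{-1/2}\le\frac{3\pi}2\int|a|^2$. By (18) and $3\pi^2/8<4$,

$$\int_0^1\Big(1+\frac{h-1}b\Big)|a|^2dt\le\mu\int_0^1|a|^2dt=\frac{4E}\mu .\tag{26}$$

Substitute (23), (25) and (26) in (16), and let $\delta\to0$. We find $\log G\le d\log K(h)+3d\varepsilon-E/\mu$. This bound is linear in $G$ once exponentiated, and does not involve derivatives of $A$. So it survives the weak limit that removes the mollification.

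Restoring the units, we obtain the main result. *For every $d\ge1$, every measurable $A$ as in (1), every $t>0$, every $0<\varepsilon\le1$ and almost all $z,z_0$,*

$$G(t,z;z_0)\le\Big(\frac{e^{3\varepsilon}K(h)}{\lambda t^2}\Big)^d\exp\Big(-\frac{E}{\lambda+4(\Lambda-\lambda)/\varepsilon}\Big),\tag{27}$$

*where $K(h)$ is given by (19) and (24). In particular, letting $\varepsilon\to0$,*

$$G(t,z;z_0)\le\Big(\frac{K(h)}{\lambda t^2}\Big)^d .\tag{28}$$

If $\Lambda=\lambda$, then $y=2$ and $K=\sqrt3/(2\pi)$. As $\varepsilon\to0$ the right side of (27) then becomes exactly the fundamental solution (2).

For general $h$, equation (19) gives

$$\frac{K(h)^2}{3h-1}=\frac{(y+6)^3(y+4)^2\,e^{2-y}}{48\,(16\pi)^2\,(y+2)} .$$

The logarithmic derivative of the right side is $\frac3{y+6}+\frac2{y+4}-\frac1{y+2}-1<0$. Its value at $y=0$ is $(3e/8\pi)^2$. Hence $K(h)\le\frac{3e}{8\pi}\sqrt{3h-1}$, and

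$$G(t,z;z_0)\le\Big(c_*\,\frac{\Lambda^{1/2}}{\lambda^{3/2}\,t^2}\Big)^d,\qquad c_*=\frac{3\sqrt3\,e}{8\pi}=0.56\ldots\tag{29}$$

Let us check that (29) cannot be improved. Rather than solve (1) for a given matrix, we choose a flow first and then fit the matrix to it. We again take $\lambda=1$.

For every flow and every measurable $A$ as in (1),

$$\log\|G(1,\cdot\,;\cdot)\|_\infty\ge B.\tag{30}$$

Indeed, choose $f_0\in\mathcal W$ with $f_0\ge m(0)$. For mollified $A$, Jensen's inequality and (6) give $\log\int m(1)f(1)\,dz\ge B$. Both sides converge when the mollification is removed. The integral is at most $\|G\|_\infty\int f_0$. Finally, $\int f_0$ can be taken arbitrarily close to $1$, because $m(0)/W$ is continuous and vanishes at infinity. The same argument works on any time interval.

Our trial flows are built from stationary ones. Let $M(\zeta,\xi)$ be a probability density on $\mathbb R^{2d}$, and let $U$ be a field with

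$$\xi\cdot\nabla_\zeta M+\nabla_\xi\cdot(MU)=0.\tag{31}$$

From now on $r(t)$ and $s(t)$ denote freely chosen positive functions. Put

$$x=r\zeta,\qquad v=r'\zeta+s\xi,\qquad m=\frac M{(rs)^d},\qquad u=\frac{s^2}rU+\frac{(rs)'}r\,\xi+r''\zeta .\tag{32}$$

The system $\dot x=v$, $\dot v=u$ becomes $(\dot\zeta,\dot\xi)=(s/r)(\xi,U)$, which preserves $M$. So (32) is a flow.

First we check the powers of $\lambda$ and $\Lambda$. Let $L=\max(|\zeta|,|\xi|)$, and take

$$M=C_d^{-1}e^{-L^2/2},\qquad U=-\tfrac12\big(|\zeta|^2-|\xi|^2\big)_+\,\zeta,\qquad s^2=\frac16,\qquad r^2=\frac1{9h}.$$

In the cone $|\xi|<|\zeta|$, the density $M$ does not depend on $\xi$, and $\nabla_\xi\cdot U=\xi\cdot\zeta$. Outside the cone, $M$ does not depend on $\zeta$, and $U=0$. The field $U$ is continuous, so (31) holds. We take $A=h\,\mathrm{Id}$ in the cone, where $w=0$, and $A=\mathrm{Id}$ outside it, where $u=0$.

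The normalizing constant is $C_d=(2\pi)^d\,d!/\Gamma(1+d/2)^2\le(4\pi)^d$. Under $M$, the cone has probability $\frac12$. On the cone and on its complement, $L^2$ is chi-square with $2d$ degrees of freedom, and the ratio $\varrho=\min(|\zeta|,|\xi|)/L$ is independent of $L$, with density $d\varrho^{d-1}$. Therefore

$$\langle|w|^2\rangle=\frac d{s^2}=6d,\qquad\langle|U|^2\rangle=\frac18\langle L^6\rangle\langle(1-\varrho^2)^2\rangle=\frac{8d(d+1)}{d+4}\le8d .$$

Since $s^4/(hr^2)=\frac14$, we get $S\le8d$. Also $H\ge-d\log(4\pi e\,rs)$. So $e^{B/d}\ge\sqrt{54h}/(4\pi e^3)>\sqrt h/35$.

In the original units, (30) now gives the following. *For any $d\ge1$ and $T>0$, let $A=\Lambda\,\mathrm{Id}$ where $|v|<\sqrt{3h/2}\,|x|/T$, and $A=\lambda\,\mathrm{Id}$ elsewhere. Then*

$$\|G(T,\cdot\,;\cdot)\|_\infty\ge\Big(\frac1{35}\,\frac{\Lambda^{1/2}}{\lambda^{3/2}\,T^2}\Big)^d .\tag{33}$$

Next we check the number $c_*$. Suppose that $N=\min(d,h)\ge4$. On the time interval $[\delta,1-\delta]$, with $\delta=1/N$, take the standard Gaussian $M$ and

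$$U=\frac{(\xi\cdot\zeta)\,\xi-|\xi|^2\zeta}{d-1},\qquad s^2=\frac23\,\omega,\qquad r^2=\frac8{9h}\,\omega^3 .$$

Then $U\cdot\xi=0$ and $\nabla_\xi\cdot U=\xi\cdot\zeta$, which gives (31). We have $w=-\xi/s$ and $u=u_1+u_2+r''\zeta$, where $u_1=(s^2/r)U$ and $u_2=2s(\omega'/\omega)\xi$. Choose

$$A=\mathrm{Id}+(h-1)\frac{\beta\otimes\beta}{|\beta|^2},\qquad\beta=u_1+\frac14u_2 .$$

The Cauchy–Schwarz inequality gives $A^{-1}u\cdot u\le|u-\beta|^2+|\beta|^2/(h-1)$. Since $u_1$ is orthogonal to $u_2$ and to $w$,

$$A^{-1}u\cdot u+Aw\cdot w\le\Big|\frac34u_2+r''\zeta\Big|^2+\frac{|u_1|^2+|u_2|^2/16}{h-1}+|w|^2+\frac{h-1}{16}\,\frac{(u_2\cdot w)^2}{|u_1|^2}.\tag{34}$$

Let $\zeta_\perp$ be the component of $\zeta$ orthogonal to $\xi$. Then $|U|^2=|\xi|^4|\zeta_\perp|^2/(d-1)^2$. The variable $|\zeta_\perp|^2$ is independent of $\xi$ and is chi-square with $d-1$ degrees of freedom. Hence

$$\langle|w|^2\rangle=\frac{3d}{2\omega},\qquad\langle|u_1|^2\rangle=\frac h{2\omega}\,\frac{d(d+2)}{d-1},\qquad\langle|u_2|^2\rangle=\frac{8d\,\omega'^2}{3\omega},$$

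$$\Big\langle\frac{(u_2\cdot w)^2}{|u_1|^2}\Big\rangle=\frac{8\omega'^2}{h\omega}\,\frac{(d-1)^2}{d-3},\qquad\langle u_2\cdot\zeta\rangle=0,\qquad r''^2\le\frac1{2h\omega}.$$

Using $\omega'^2=1-4\omega$, we find that the mean of (34) is at most

$$d\Big(\frac4\omega-8+\frac C{N\omega}\Big).\tag{35}$$

Here and below $C$ denotes an absolute constant. At both ends of the time interval, $H=-d\log(2\pi e\,rs)$ with $rs=4\delta^2(1-\delta)^2/(3\sqrt{3h})$. Therefore

$$\frac Bd\ge\log\frac{3\sqrt{3h}}{8\pi e\,\delta^2(1-\delta)^2}-2\log\frac{1-\delta}\delta+2(1-2\delta)-C\,\frac{\log N}N\ge\log(c_*\sqrt h)-C\,\frac{\log N}N .$$

The time interval has length $1-2/N$, and the resulting factor is absorbed in the error term.

Let $\mathcal K_d(h)$ be the supremum of $(\lambda t^2)^d\|G(t,\cdot\,;\cdot)\|_\infty$ over all $t>0$ and all $A$ in (1) with $\Lambda/\lambda=h$. *Combining (29) and (30), we have, for $N=\min(d,h)\ge4$,*

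$$c_*\sqrt h\,\exp\Big(-C\,\frac{\log N}N\Big)\le\mathcal K_d(h)^{1/d}\le c_*\sqrt h .\tag{36}$$

So $c_*$ is the smallest number for which (29) holds for all $d$, $\lambda$ and $\Lambda$. This completes the check.

**DISCUSSION**

The main result is the bound (27). It holds in all dimensions and for all measurable diffusion matrices, its constants are explicit, and the closed form solution (2) of [1], [2] is its equality case. Compared with [3]–[5], it gives the exact power $h^{d/2}$ of the ellipticity ratio and the best constant independent of $d$ and $h$.

Example (33) shows a difference between the kinetic and the parabolic equation. For the parabolic equation, raising the diffusion coefficient above $\lambda$ never lifts the fundamental solution above $(4\pi\lambda t)^{-d/2}$. For (1), raising it on a cone can multiply the peak by an arbitrarily large factor. Thus no bound in terms of $\lambda$ alone exists, even for scalar coefficients independent of time in dimension one. Intuitively, fast diffusion in the cone averages out opposite velocities, and this suppresses the spreading in $x$.

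We do not claim that $K(h)$ is the exact constant for each fixed $h>1$, nor that the factor $4/\varepsilon$ in (27) is optimal. The value of $\mathcal K_d(h)^{1/d}$ is determined here exactly at $h=1$, and asymptotically when $d$ and $h$ are both large. In all other cases, and also when $A$ is restricted to scalar coefficients, it is located between $\sqrt h/35$ and $K(h)$.

______________________________
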